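\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gl}{\mathcal L}
\newcommand{\gr}{\mathcal R}
\newcommand{\gh}{\mathcal H}
\newcommand{\gj}{\mathcal J}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{Complete Mappings of Semigroups by Edge-Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A permutation $\alpha$ of a finite semigroup is a complete mapping if the
products $x\cdot x\alpha$ are all distinct. Ara\'ujo, Bentz, Cameron, Hendrey
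and Kinyon developed several existence criteria for Rees $0$-matrix
semigroups, and deduced that the full transformation monoid $T_n$ has a
complete mapping exactly when $n\notin\{2,3\}$.

We give a short proof of this theorem and of their other classification
theorems. Two edge-colourings remove the outer Rees indices from the problem,
and a telescoping sum in a cyclic group solves what remains. The argument
yields a single necessary and sufficient condition, valid for all finite Rees
$0$-matrix semigroups, and so also settles the case that those authors left
open. For $T_n$, the condition is verified by one weighting and one product of
three idempotents.
\end{abstract}

\section{Introduction}

Let $S$ be a finite semigroup. A permutation $\alpha$ of $S$ is a
\emph{complete mapping} if $x\mapsto x\cdot x\alpha$ is again a permutation.
This amounts to a set of equations $xy=z$ in which every element of $S$ occurs
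once as a left factor, once as a right factor and once as a product. We write
maps on the right and put $[n]=\{1,\ldots,n\}$. All semigroups, groups and
graphs are finite.

Our purpose is to give a short proof of the existence theorems of Ara\'ujo,
Bentz, Cameron, Hendrey and Kinyon~\cite{ABCHK}, above all of their theorem on
the full transformation monoid $T_n$. We prove the following.
\begin{enumerate}\itemsep0pt
\item The monoid $T_n$ admits a complete mapping precisely when $n=1$ or
$n\ge4$ (Theorem~\ref{t:Tn}). This is \cite[Theorem~9.16]{ABCHK}.

\item A Rees $0$-matrix semigroup $\mathcal M^0(G,I,\Lambda,P)$ has a complete
mapping if and only if the graph of $P$ has a balanced weighting $H$ such that
$G$ has a complete mapping, or $|I||\Lambda|$ is even, or a closed walk in the
support of $H$ has gain of even order (Theorem~\ref{t:main}). Together with the
reduction to principal factors (Theorem~\ref{t:reduction}), this decides the
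existence problem for all finite semigroups. It answers
\cite[Problem~15.9]{ABCHK}.

\item The other main results listed in the introduction of~\cite{ABCHK} are
short consequences (Sections~\ref{s:linear} and~\ref{s:special}). So is the
classification for the Brauer and partial Brauer monoids asked for in
\cite[Problem~15.11]{ABCHK}.
\end{enumerate}

For groups, the subject goes back to Mann~\cite{Mann}. The following answer was
conjectured by M.~Hall and Paige~\cite{HP}, who proved necessity. Its proof was
completed by Wilcox~\cite{Wilcox}, Evans~\cite{Evans} and Bray~\cite{BCCSZ}.

\begin{theorem}\label{t:HP}
The finite groups without a complete mapping are exactly those with a
non-trivial cyclic Sylow $2$-subgroup.
\end{theorem}

As in~\cite{ABCHK}, we take the group case as known. For $T_n$ we need only that
$S_r$ has a complete mapping exactly when $r\notin\{2,3\}$, which is already
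in~\cite{HP} and does not depend on the classification of simple groups.

The only earlier treatment of the semigroup problem known to us
is~\cite{ABCHK}. There one first decides which $\gh$-classes are to be
multiplied together, and then chooses group coordinates. If $G$ has no complete
mapping, this leaves a defect in every class. The defects are repaired by means
of residual routings, incidence equations and anchored pairs. For $T_n$, these
are constructed separately in ranks $2$ and $3$, according to $n$ modulo $4$.
We make the two choices in the opposite order. Once the group coordinates have
the right frequencies, a suitable assignment of $\gh$-classes always exists
(Proposition~\ref{p:outline}). The repair machinery and the congruence cases
then disappear, and we need neither network flows nor total unimodularity.

Several ingredients come from earlier work. The reduction to principal
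factors, the role of balanced weightings, and the two weightings used in the
applications are from~\cite{ABCHK}, where edge-colouring also enters, in the
proof of Theorem~7.17. Higgins~\cite{Higgins14,Higgins26} used Hall's condition
and balanced weightings for the related problem of permuting a semigroup so
that each element goes to an inverse. Recovering a design from its frequencies
by repeated edge-colouring is Hilton's method for Latin squares~\cite{Hilton},
and we borrow his word \emph{outline}. Lemma~\ref{l:Hall} and the exchange
argument proving it are due to M.~Hall~\cite{MHall}. The description of
products of idempotents by walks goes back to Graham~\cite{Graham}.

Section~\ref{s:first} contains the reduction and two combinatorial lemmas.
Section~\ref{s:Rees} proves the criterion, and Section~\ref{s:Tn} completes the
proof for $T_n$. Sections~\ref{s:linear} and~\ref{s:special} give the other
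applications, and Section~\ref{s:problems} poses two problems.

Apart from Theorem~\ref{t:HP} and basic Green--Rees theory~\cite{Howie}, the
proof of the criterion quotes two classical results. \emph{K\H{o}nig's
theorem}~\cite{Konig} says that the edges of a $k$-regular bipartite multigraph
split into $k$ perfect matchings. \emph{Burnside's theorem}
\cite[Corollary~5.14]{Isaacs} says that a group with a cyclic Sylow
$2$-subgroup $U$ has a normal subgroup of odd order with quotient isomorphic
to~$U$.

\section{First steps}
\label{s:first}

Let $G$ be a group, let $I$ and $\Lambda$ be non-empty sets, and let
$P=(p_{\lambda i})$ be a $\Lambda\times I$ matrix over $G\cup\{0\}$ having a
non-zero entry in each row and column. The \emph{Rees $0$-matrix semigroup}
$\mathcal M^0(G,I,\Lambda,P)$ consists of $I\times G\times\Lambda$ and a zero,
with
\[
(i,x,\lambda)(j,y,\mu)=(i,xp_{\lambda j}y,\mu)
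\qquad\text{if }p_{\lambda j}\ne0,
\]
and all other products zero. It is a regular semigroup.

Two elements of a semigroup $S$ lie in the same \emph{$\gj$-class} if they
generate the same ideal. The \emph{principal factor} $J^0$ of a $\gj$-class $J$
is $J\cup\{0\}$, where products not in $J$ are set equal to $0$. By Rees'
theorem \cite[Chapter~3]{Howie}, either all products in $J^0$ are zero, or
$J^0\cong\mathcal M^0(G,I,\Lambda,P)$. In the second case $G$ is a maximal
subgroup in $J$, the sets $I$ and $\Lambda$ index the $\gr$- and $\gl$-classes
of $J$, and $p_{\lambda i}\ne0$ exactly when the classes $i$ and $\lambda$
share an idempotent.

A complete mapping $\alpha$ of a semigroup with zero uses up the product $0$ in
$0\cdot0\alpha=0$. Its other equations therefore involve only non-zero
elements, and $0\alpha=0$. The next result is
\cite[Theorems~2.1 and~4.4]{ABCHK}.

\begin{theorem}\label{t:reduction}
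A semigroup $S$ has a complete mapping if and only if all its principal factors
do. In that case they are all Rees $0$-matrix semigroups, and $S$ is regular.
\end{theorem}

\begin{proof}
Let $\alpha$ be a complete mapping, and write $\langle x\rangle$ for the ideal
generated by $x$. Then $\langle x\cdot x\alpha\rangle$ is contained in both
$\langle x\rangle$ and $\langle x\alpha\rangle$. The sizes of these three
ideals have the same sum over $x\in S$, so the three ideals are equal for every
$x$. Thus each equation of $\alpha$ lies within one $\gj$-class. The equations
in $J$, together with $0\cdot0=0$, form a complete mapping of $J^0$.

Conversely, the non-zero equations of complete mappings of the principal
factors together form a complete mapping of $S$. Finally, a principal factor
with a complete mapping has a non-zero product, so Rees' theorem gives the last
assertion.
\end{proof}

We use K\H{o}nig's theorem in the following well-known form; compare
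de~Werra~\cite{deWerra}.

\begin{lemma}\label{l:colour}
If all degrees in a bipartite multigraph are divisible by $k$, then its edges
can be coloured with $k$ colours so that, at each vertex, all colours occur
equally often.
\end{lemma}

\begin{proof}
Split each vertex into vertices of degree $k$, and apply K\H{o}nig's theorem.
\end{proof}

The second lemma is a form of M.~Hall's theorem~\cite{MHall}. For $T_n$ it is
needed only in groups of order at most $2$, where it is immediate.

\begin{lemma}\label{l:Hall}
Let $C$ be an abelian group of order $n$, and let $b_1,\ldots,b_n,c\in C$.
There is an ordering $x_1,\ldots,x_n$ of $C$ such that the multiset of sums
$x_t+b_t$ is obtained from $C$ by removing $c$ and inserting
$c+b_1+\cdots+b_n$.
\end{lemma}

\begin{proof}
It suffices to place the terms $b_1,\ldots,b_{n-1}$ at distinct positions
$x_t\in C$ so that the sums $x_t+b_t$ are distinct. Indeed, after translating
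the positions we may assume that the missing sum is $c$. If $x_n$ is the
remaining position, then adding all $n$ sums gives
$x_n+b_n=c+b_1+\cdots+b_n$.

Suppose that at most $n-2$ terms have been placed, and let $b$ be the next.
Take two free positions $u_0,u_1$ and put $d=b+u_0+u_1$. For $t\ge1$, as long
as $d-u_t$ is one of the present sums, let $u_{t+1}$ be the position of the
term giving that sum. The rule $u_t\mapsto u_{t+1}$ is injective and never
returns a free position. Hence the $u_t$ are distinct, and the sequence stops
at some $u_h$, with $h\ge1$, for which $d-u_h$ is not a present sum.

For $1\le t<h$, the term at $u_{t+1}$ equals $d-u_t-u_{t+1}$. Move it to $u_t$,
and place $b$ at $u_0$. The positions remain distinct, and the sums
$d-u_1,\ldots,d-u_{h-1}$ are replaced by $d-u_1,\ldots,d-u_h$. So one more term
has been placed.
\end{proof}

\section[Rees 0-matrix semigroups]{Rees $0$-matrix semigroups}
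\label{s:Rees}

Throughout this section $S=\mathcal M^0(G,I,\Lambda,P)$, $m=|I|$ and
$\ell=|\Lambda|$. The \emph{graph} $\Gamma$ of $P$ is the bipartite graph on
$\Lambda\sqcup I$ with an edge $\lambda i$ whenever $p_{\lambda i}\ne0$. An
assignment of non-negative real weights to its edges is a \emph{balanced
weighting} if the weights total $m$ at each $\lambda\in\Lambda$ and $\ell$ at
each $i\in I$. Its \emph{support} is the subgraph formed by the edges of
non-zero weight. The \emph{gain} of a closed walk
$(i_1,\lambda_1,i_2,\ldots,i_k,\lambda_k,i_1)$ in $\Gamma$ is
\begin{equation}\label{e:gain}
p_{\lambda_1i_1}^{-1}p_{\lambda_1i_2}\,
p_{\lambda_2i_2}^{-1}p_{\lambda_2i_3}\cdots
p_{\lambda_ki_k}^{-1}p_{\lambda_ki_1}\in G.
\end{equation}
The section is devoted to the following criterion.

\begin{theorem}\label{t:main}
The semigroup $S$ has a complete mapping if and only if $\Gamma$ has a balanced
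weighting $H$ for which at least one of the following holds:
\begin{itemize}\itemsep0pt
\item[(a)] $G$ has a complete mapping;
\item[(b)] $|I||\Lambda|$ is even;
\item[(c)] some closed walk in the support of $H$ has gain of even order.
\end{itemize}
\end{theorem}

\subsection{Outlines}

In a product $(i,x,\lambda)(j,y,\mu)$, the outer indices $i$ and $\mu$ are
merely copied to the result. We begin by discarding them.

\begin{definition}
An \emph{outline} over $G$ is a multiset of quadruples
$(x,\lambda,j,y)$, where $x,y\in G$ and $\lambda j$ is an edge of $\Gamma$, in
which
\begin{itemize}\itemsep0pt
\item[(O1)] each pair $(x,\lambda)\in G\times\Lambda$ occurs $m$ times;
\item[(O2)] each pair $(j,y)\in I\times G$ occurs $\ell$ times;
\item[(O3)] each $z\in G$ occurs $m\ell$ times as the \emph{product}
$z=xp_{\lambda j}y$.
\end{itemize}
\end{definition}

\begin{prop}\label{p:outline}
The semigroup $S$ has a complete mapping if and only if there is an outline
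over $G$.
\end{prop}

\begin{proof}
Deleting the outer indices from the non-zero equations of a complete mapping
gives an outline.

Conversely, take an outline, and regard each quadruple as an edge joining
$(x,\lambda)$ to its product $z$. The degrees on the two sides are $m$ and
$m\ell$. By Lemma~\ref{l:colour}, we can give each quadruple a colour $i\in I$
so that each triple $(i,x,\lambda)$ occurs once and each pair $(i,z)$ occurs
$\ell$ times.

Now regard each quadruple as an edge joining $(j,y)$ to $(i,z)$. This bipartite
multigraph is $\ell$-regular. So we can give each quadruple a second colour
$\mu\in\Lambda$ such that each $(j,y,\mu)$ and each $(i,z,\mu)$ occurs once.
The equations $(i,x,\lambda)(j,y,\mu)=(i,z,\mu)$, together with $0\cdot0=0$,
form a complete mapping.
\end{proof}

\subsection{Lifting from a cyclic quotient}

If $G$ has a complete mapping, put $N=G$. Otherwise, Theorem~\ref{t:HP} and
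Burnside's theorem give a normal subgroup $N$ of odd order such that $G/N$ is a
non-trivial cyclic $2$-group. In this case $N$ is the set of all elements of
odd order in $G$, and the identity map is a complete mapping of $N$.

In both cases, let $\phi$ be a complete mapping of $N$. Write $C=G/N$
additively, let $\bar g$ be the image of $g\in G$, and put
$\varepsilon=\sum_{c\in C}c$. Then $2\varepsilon=0$, and $\varepsilon$ is the
unique involution of $C$ if $C$ is non-trivial. Outlines over $C$ are defined
with the same graph $\Gamma$ and with products $x+\bar p_{\lambda j}+y$. They
lift by the usual argument; compare \cite[Corollary~2]{HP} and
\cite[Theorem~5.2]{ABCHK}.

\begin{lemma}\label{l:lift}
If there is an outline over $C$, then there is one over $G$.
\end{lemma}

\begin{proof}
For each quadruple $(\bar x,\lambda,j,\bar y)$, choose representatives
$x,y\in G$, put $p=p_{\lambda j}$, and replace it by the quadruples
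\[
(xpup^{-1},\,\lambda,\,j,\,(u\phi)y)\qquad(u\in N).
\]
Their first entries, their last entries and their products
$xp(u\cdot u\phi)y$ run once through the cosets $xN$, $yN$ and $xpyN$,
respectively. Hence (O1)--(O3) are preserved.
\end{proof}

\subsection{The construction}

The \emph{value} of an integer weighting $K$ of the edges of $\Gamma$ is
\[
v(K)=\sum_{\lambda j}K_{\lambda j}\,\bar p_{\lambda j}\in C.
\]

\begin{lemma}\label{l:family}
If the condition in Theorem~\ref{t:main} holds, then there are integral
balanced weightings $H_y$, one for each $y\in C$, such that
$\sum_{y\in C}v(H_y)=m\ell\varepsilon$.
\end{lemma}

\begin{proof}
Rational solutions of a rational linear system are dense among its real
solutions, so we may take $H$ to be rational without changing its support.
Choose an integer $k\ge1$ such that $kH$ is integral. Regarding weights as edge
multiplicities, Lemma~\ref{l:colour} splits $kH$ into $k$ integral balanced
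weightings. If (a) or (b) holds, then $m\ell\varepsilon=0$, and we take all the
$H_y$ equal to one of these.

Otherwise $m\ell\varepsilon=\varepsilon\ne0$, and there is a walk as in (c).
Define an integer weighting $D$ by counting each step of this walk as $+1$ if
it goes from $\Lambda$ to $I$, and as $-1$ if it goes from $I$ to $\Lambda$.
Then $D$ totals zero at each vertex. Also $v(D)$ is the image of the gain, so
$v(D)\ne0$. If $k$ is chosen large enough, then $kH+D$ is non-negative, and it
too splits into $k$ integral balanced weightings. As $v(kH+D)\ne v(kH)$, there
are two integral balanced weightings $A,B$ with $\delta=v(B)-v(A)\ne0$.

Every non-trivial subgroup of $C$ contains $\varepsilon$, so
$t\delta=\varepsilon$ for some $0<t<|C|$. Take $t$ of the $H_y$ equal to $B$
and the rest equal to $A$. Their values sum to
$|C|v(A)+t\delta=\varepsilon$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:main}]
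By Proposition~\ref{p:outline} and Lemma~\ref{l:lift}, we need only an outline
over $C$. Let $\lambda_1,\ldots,\lambda_{m\ell}$ be a list containing each
element of $\Lambda$ exactly $m$ times. Take the $H_y$ from
Lemma~\ref{l:family}, and list the edges of $H_y$, with multiplicity, as
$\lambda_sj_{s,y}$ for $1\le s\le m\ell$. Consider the quadruples
\[
(x_{s,y},\,\lambda_s,\,j_{s,y},\,y)\qquad(1\le s\le m\ell,\ y\in C),
\]
where, for each $s$, the map $y\mapsto x_{s,y}$ is a permutation of $C$ still
to be chosen. Any choice gives (O1), and (O2) holds because each $H_y$ is
balanced.

The products are $x_{s,y}+b_{s,y}$, where
$b_{s,y}=\bar p_{\lambda_sj_{s,y}}+y$. Put $c_0=0$ and
$c_s=c_{s-1}+\sum_y b_{s,y}$. Then
\[
c_{m\ell}=\sum_{y\in C}v(H_y)+m\ell\varepsilon=2m\ell\varepsilon=c_0.
\]
By Lemma~\ref{l:Hall}, we can choose the $s$th permutation so that the products
with index $s$ form a copy of $C$ with $c_{s-1}$ removed and $c_s$ inserted.
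As $c_{m\ell}=c_0$, the removals and insertions cancel. Thus each element of
$C$ is a product $m\ell$ times, which is (O3).
\end{proof}

\subsection{The converse}

For necessity we adapt the summation argument of Paige~\cite{Paige}, which is
also used in \cite[Section~5]{ABCHK}.

\begin{proof}[Proof of necessity in Theorem~\ref{t:main}]
Take an outline over $G$, and let $K_{\lambda j}$ be the number of its
quadruples that use the edge $\lambda j$. By (O1) and (O2), the weighting
$H=K/|G|$ is balanced. Suppose that (a), (b) and (c) all fail.

Each element of $G$ occurs $m\ell$ times in each of the roles $x$, $y$ and $z$,
and $m\ell|N|$ is odd. Summing $\bar x+\bar p_{\lambda j}+\bar y=\bar z$ over
the outline therefore gives $\varepsilon+v(K)+\varepsilon=\varepsilon$. Hence
$v(K)=\varepsilon\ne0$.

Label a step from $\lambda$ to $j$ by $\bar p_{\lambda j}$, and the reverse
step by $-\bar p_{\lambda j}$. Since (c) fails, the labels sum to zero along
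every closed walk in the support of $H$. Summing labels from a base vertex in
each component thus defines a function $f\colon\Lambda\sqcup I\to C$ with
$\bar p_{\lambda j}=f(j)-f(\lambda)$ on the support. But then
\[
v(K)=\ell|G|\sum_{j\in I}f(j)-m|G|\sum_{\lambda\in\Lambda}f(\lambda)=0,
\]
a contradiction.
\end{proof}

\section[The full transformation monoids]{The full transformation monoids $T_n$}
\label{s:Tn}

The criterion can be checked without computing a sandwich matrix. Call a
regular $\gj$-class $J$ \emph{fully balanced} if the graph $\Gamma$ of $J^0$
has a balanced weighting whose support is all of $\Gamma$.

\begin{cor}\label{c:idempotents}
Let $J$ be a fully balanced $\gj$-class. Suppose that its maximal subgroups
have complete mappings, or that some product of idempotents of $J$ is an
element of even order in a subgroup of $J$. Then $J^0$ has a complete mapping.
\end{cor}

\begin{proof}
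The first alternative is Theorem~\ref{t:main}(a). In the second, write the
idempotents as $(i_t,p_{\lambda_ti_t}^{-1},\lambda_t)$ for $1\le t\le k$, and
their product as $(i_1,g,\lambda_k)$. This product is non-zero and lies in a
subgroup, so $(i_1,\lambda_1,\ldots,i_k,\lambda_k,i_1)$ is a closed walk in
$\Gamma$. Its gain \eqref{e:gain} is $gp_{\lambda_ki_1}$. This has even order,
because $(i_1,x,\lambda_k)\mapsto xp_{\lambda_ki_1}$ is an isomorphism from the
maximal subgroup containing the product onto $G$. So
Theorem~\ref{t:main}(c) applies.
\end{proof}

The weighting in the next lemma is that of \cite[Proposition~9.10]{ABCHK}.

\begin{lemma}\label{l:transitive}
If a group of automorphisms of $\Gamma$ has $\Lambda$ as an orbit, then $J$ is
fully balanced.
\end{lemma}

\begin{proof}
Give the edge $\lambda i$ weight $|\Lambda|/\deg(i)$. The total at each $i$ is
$|\Lambda|$. The totals at the vertices of $\Lambda$ are equal by symmetry and
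sum to $|I||\Lambda|$, so each is $|I|$.
\end{proof}

\begin{theorem}\label{t:Tn}
Every principal factor of $T_n$ of rank less than $n$ has a complete mapping.
The monoid $T_n$ has one if and only if $n=1$ or $n\ge4$.
\end{theorem}

\begin{proof}
The $\gj$-classes of $T_n$ are the sets $J_r$ of maps of rank $r$, and the
maximal subgroups in $J_r$ are isomorphic to $S_r$. Here $\Lambda$ consists of
the $r$-subsets of $[n]$, and $I$ of the partitions of $[n]$ into $r$ blocks. A
subset is adjacent to a partition when it meets each block once. The action of
$S_n$ and Lemma~\ref{l:transitive} show that $J_r$ is fully balanced. In
particular, Corollary~\ref{c:idempotents} applies to $J_1$, whose subgroups are
trivial.

Let $2\le r<n$. For distinct $a,b\in\{1,2,3\}$, let $e_{ab}\in J_r$ be the
idempotent that fixes $[r+1]\setminus\{a\}$ pointwise and sends all other
points to $b$. The product
\begin{equation}\label{e:swap}
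e_{13}e_{21}e_{32}
\end{equation}
has image $[r+1]\setminus\{3\}$ and acts on this set as the transposition
$(1\ 2)$. It is therefore an element of order $2$ in a subgroup of $J_r$, and
Corollary~\ref{c:idempotents} applies again.

By Theorem~\ref{t:reduction}, $T_n$ now has a complete mapping if and only if
$J_n=S_n$ does. By Theorem~\ref{t:HP}, this happens exactly when $n=1$ or
$n\ge4$.
\end{proof}

\section{Linear and diagram monoids}
\label{s:linear}

A principal factor of a monoid is \emph{proper} if it does not come from the
group of units.

\subsection{Full linear monoids}

The same argument gives \cite[Theorem~8.2]{ABCHK}.

\begin{theorem}\label{t:linear}
Let $V=\mathbb F_q^d$, with $d\ge1$. All proper principal factors of $\End(V)$
have complete mappings. Hence $\End(V)$ has one if and only if $\GL_d(q)$ does,
and this fails exactly when $d=1$ and $q$ is odd, or $(d,q)=(2,2)$.
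\end{theorem}

\begin{proof}
The $\gj$-classes are given by rank. In rank $r$ the group is $\GL_r(q)$, and
$\Gamma$ joins each $r$-dimensional subspace to its complements. So
Lemma~\ref{l:transitive} applies with the group $\GL(V)$. We check the other
hypothesis of Corollary~\ref{c:idempotents} for $r<d$. If $r\ge2$, let the maps
in \eqref{e:swap} act on a basis of $V$. If $r=0$, or if $r=1$ and $q$ is even,
the group has odd order. If $r=1$ and $q$ is odd, use the product of rank-$1$
idempotents
\[
\begin{pmatrix}1&1\\0&0\end{pmatrix}
\begin{pmatrix}1&0\\-2&0\end{pmatrix}
=\begin{pmatrix}-1&0\\0&0\end{pmatrix},
\]
padded with zeros.

It remains to apply Theorems~\ref{t:reduction} and~\ref{t:HP}, as
in~\cite{ABCHK}. The group $\GL_1(q)$ is cyclic of order $q-1$, and
$\GL_2(2)\cong S_3$. Every other $\GL_d(q)$ contains a non-cyclic $2$-group:
the diagonal matrices with entries $\pm1$ for odd $q$, and the upper
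unitriangular matrices for even $q$.
\end{proof}

\subsection{Diagram monoids}

A \emph{regular $*$-semigroup} is a semigroup with a unary operation satisfying
$x^{**}=x$, $(xy)^*=y^*x^*$ and $xx^*x=x$. The following proof uses the
weighting from the proof of \cite[Theorem~8.5]{ABCHK}, and recovers
\cite[Proposition~8.7]{ABCHK}.

\begin{prop}\label{p:star}
Every $\gj$-class of a regular $*$-semigroup is fully balanced. In particular,
a regular $*$-semigroup whose subgroups are trivial has a complete mapping.
\end{prop}

\begin{proof}
If $R_1,\ldots,R_m$ are the $\gr$-classes of a $\gj$-class, then its
$\gl$-classes are the sets $L_i=R_i^*$. For $x\in R_i$, the idempotent $xx^*$
lies in $R_i\cap L_i$. Moreover, $(R_i\cap L_j)^*=R_j\cap L_i$. So the non-zero
positions of $P$ form a symmetric set containing the diagonal. Give weight $1$
to those off the diagonal, and choose the diagonal weights to make each row sum
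$m$. These weights are at least $1$, and each column sum is $m$ by symmetry.
The last assertion follows from Corollary~\ref{c:idempotents} and
Theorem~\ref{t:reduction}.
\end{proof}

For the definitions of the diagram monoids, and for the following facts, see
\cite[Section~2]{EMRT}. The planar partition, Motzkin and Jones monoids are
regular $*$-semigroups with trivial subgroups; hence they have complete
mappings. The partition monoid $\mathcal P_n$, the Brauer monoid $\mathcal B_n$
and the partial Brauer monoid $\mathcal{PB}_n$ are regular $*$-semigroups
consisting of partitions of $[n]\cup[n]'$. Their $\gj$-classes are given by
rank, and the maximal subgroups in rank $r$ are isomorphic to $S_r$. For
$\mathcal P_n$, the next result is \cite[Theorem~8.5]{ABCHK}.

\begin{theorem}\label{t:diagram}
All proper principal factors of $\mathcal P_n$ and $\mathcal B_n$ have complete
mappings. Each of $\mathcal P_n$, $\mathcal B_n$ and $\mathcal{PB}_n$ has a
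complete mapping if and only if $n=1$ or $n\ge4$.
\end{theorem}

\begin{proof}
We use Proposition~\ref{p:star} and Corollary~\ref{c:idempotents}. In ranks $0$
and $1$ the groups are trivial. Sending $f\in T_n$ to the partition with blocks
$yf^{-1}\cup\{y'\}$, for $y\in[n]$, embeds $T_n$ in $\mathcal P_n$ and
preserves rank. So \eqref{e:swap} deals with the ranks $2\le r<n$ of
$\mathcal P_n$.

Now let $r$ be a rank occurring in $\mathcal B_n$ or $\mathcal{PB}_n$, with
$2\le r\le n-2$. Partition $[n]\setminus[r+2]$ into pairs in the first case,
where $n-r$ is even, and into singletons in the second. For $a\in\{2,3,4\}$,
let $t_a$ be the idempotent of rank $r$ whose blocks are $\{1,a\}$,
$\{1',a'\}$, the sets $\{x,x'\}$ for the other $x\in[r+2]$, and the sets $B$
and $B'$ for each part $B$ just chosen. Then $t_2t_3t_4t_2$ is obtained from
$t_2$ by replacing $\{3,3'\},\{4,4'\}$ with $\{3,4'\},\{4,3'\}$. It is thus a
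group element of rank $r$ and order $2$.

This covers all proper factors except that of rank $n-1$ in $\mathcal{PB}_n$.
If $n=1$ or $n\ge5$, its group has a complete mapping. If $n=4$, it has four
$\gr$-classes, one for each choice of the upper singleton, and
Theorem~\ref{t:main}(b) applies. All three monoids have group of units $S_n$,
so Theorems~\ref{t:reduction} and~\ref{t:HP} finish the proof.
\end{proof}

\section{Special sandwich matrices and inverse semigroups}
\label{s:special}

Finally, we read off Theorems~6.2, 7.5, 5.1 and~10.1 of~\cite{ABCHK}. The first
two are combined in the next statement, where $\Gamma(X)$ denotes the set of
neighbours of $X$.

\begin{cor}\label{c:Hall}
Suppose that $G$ has a complete mapping or that $|I||\Lambda|$ is even. Then
the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] $\mathcal M^0(G,I,\Lambda,P)$ has a complete mapping;
\item[(ii)] $\Gamma$ has a balanced weighting;
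\item[(iii)] $|I||X|\le|\Lambda||\Gamma(X)|$ for all $X\subseteq\Lambda$;
\item[(iv)] $|\Lambda||Y|\le|I||\Gamma(Y)|$ for all $Y\subseteq I$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{t:main} gives (i)$\Leftrightarrow$(ii). Comparing the total
weights at $X$ and $\Gamma(X)$ gives (ii)$\Rightarrow$(iii). Given (iii),
replace each vertex of $\Lambda$ by $|I|$ copies and each vertex of $I$ by
$|\Lambda|$ copies. Every set of vertices on the first side now has at least as
many neighbours as members, so P.~Hall's marriage theorem~\cite{PHall} gives a
perfect matching. Counting its edges above each edge of $\Gamma$ gives (ii).
The equivalence of (ii) and (iv) is symmetric.
\end{proof}

\begin{cor}\label{c:nozero}
Let $P$ have no zero entries, and suppose that row $\lambda_0$ and column $i_0$
consist of identities. The Rees matrix semigroup $I\times G\times\Lambda$ has a
complete mapping if and only if $G$ has one, or $|I||\Lambda|$ is even, or some
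entry of $P$ has even order.
\end{cor}

\begin{proof}
Adjoining a zero does not affect the question, and the constant weighting $1$
is balanced. Each entry $p_{\lambda i}$ is the gain of the walk
$(i_0,\lambda,i,\lambda_0,i_0)$. If $G$ has no complete mapping and all entries
have odd order, then all entries, and hence all gains, lie in the odd-order
subgroup $N$. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{cor}\label{c:inverse}
An inverse semigroup has a complete mapping if and only if, in every
$\gj$-class with an odd number of $\gl$-classes, the maximal subgroups have
complete mappings.
\end{cor}

\begin{proof}
Each $\gr$-class and each $\gl$-class contains exactly one idempotent, so the
graph of each principal factor is a perfect matching. The constant weighting
$|I|=|\Lambda|$ is balanced, and every closed walk has gain $1$. Apply
Theorems~\ref{t:reduction} and~\ref{t:main}.
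\end{proof}

\section{Problems}
\label{s:problems}

The colourings in Proposition~\ref{p:outline} are usually far from unique.

\begin{problem}
Determine the asymptotic growth of the logarithm of the number of complete
mappings of $T_n$.
\end{problem}

When $|I||\Lambda|$ is even, the conclusion of Theorem~\ref{t:main} does not
depend on $G$, but our proof for general $G$ still uses Theorem~\ref{t:HP}.

\begin{problem}
Prove this case without the classification of finite simple groups.
\end{problem}

\end{document}
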